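\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,mathtools}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\def\eps{\varepsilon}
\def\Ri{\mathcal R}
\def\R{\mathbb R}
\def\rad{\operatorname{rad}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\Lip{\operatorname{Lip}}
\def\st{\operatorname{st}}

\title[Reconstruction without Curvature Bounds]{Latschev-type Reconstruction Theorems\\ without Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study when the Vietoris--Rips complex of a sample, taken in the $\eps$--path metric, has the homotopy type of a nearby compact set $X\subset\R^N$. Komendarczyk, Majhi and Tran proved that it does under an upper bound on the intrinsic curvature of $X$. We remove that hypothesis. The convexity radius alone suffices, at all scales below it, with a noise constant depending only on the dimension. Up to dimension two the constant is their $\frac1{14}$. We then treat sets that are locally $C^2$--equivalent to subanalytic sets, whose convexity radius may vanish. For these the distortion hypothesis can be dropped too, and the admissible noise remains linear in $\eps$. Both results have Gromov--Hausdorff versions. In the first version the dependence on the dimension is unavoidable, and in the second the noise exponent is optimal.
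\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Shape reconstruction asks for a simplicial complex, computed from a sample $S$, with the homotopy type of an unknown space $X$. For $X\subset\R^N$ with corners, branches or cusps, a useful candidate is $\Ri^\eps_\beta(S)$. This is the Vietoris--Rips complex at scale $\beta$ of the metric that measures chains in $S$ with steps shorter than $\eps$. Shortcuts through the ambient space are controlled by a bound on the large scale distortion,
\begin{equation}\label{eq:D}
\delta^\eps_{2\xi\beta}(X)\le 1+\frac{\xi}{1+\xi},
\end{equation}
which holds for all small $\eps$ once $\xi$ and $\beta$ are fixed \cite[Proposition 5.3]{KMT}. Definitions are given in Section~\ref{S:prelim}.

The main theorem of Komendarczyk, Majhi and Tran \cite[Theorem A]{KMT} concerns geodesic subspaces of curvature $\le\kappa$. Let $\rho(X)$ be the convexity radius. Put $\Delta(X)=\min\{\rho(X),\pi/(4\sqrt\kappa)\}$ if $\kappa>0$, and $\Delta(X)=\rho(X)$ otherwise. They prove that $\Ri^\eps_\beta(S)\simeq X$ when $\xi\le\frac1{14}$, $\eps\le\beta<\Delta(X)/(1+2\xi)$, condition \eqref{eq:D} holds, and $d_H(X,S)<\frac12\xi\eps$. Our first result removes $\kappa$ from both the hypothesis and the range of scales.

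\begin{main}[Reconstruction from the Convexity Radius Alone]\label{thm:A}
Let $X\subset\R^N$ be a geodesic subspace of covering dimension at most $n$, where $n\ge1$. Let
\[
0<\xi\le\xi_n\coloneqq\frac1{2^{n+2}-2},\qquad 0<\beta<\frac{\rho(X)}{1+2\xi}.
\]
If $0<\eps\le\beta$ satisfies \eqref{eq:D}, then for every $S\subset\R^N$,
\[
d_H(X,S)<\tfrac12\xi\eps\quad\Rightarrow\quad\Ri^\eps_\beta(S)\simeq X.
\]
More generally, $\xi_n$ may be replaced by $\frac{1-J}{2(1+J)}$ for any $J\in[\frac12,1)$ such that $\rad\sigma\le J\diam\sigma$ for all finite $\sigma\subset X$ of diameter less than $(1+2\xi)\beta$.
\end{main}

One may always take $n=N$. Since $\xi_2=\frac1{14}$, in dimension at most two the curvature hypothesis is removed at no cost. In every dimension, the last sentence contains the theorem of \cite{KMT}, because there $J=\frac34$ is admissible \cite[Lemma 3.4]{KMT}.

Many simple shapes have $\rho(X)=0$. The surface of a cube is one, and a horn is another. Our second result covers them. We call a compact set $X\subset\R^N$ \emph{tame} if, near each of its points, it coincides with the image of a compact subanalytic set under a $C^2$ diffeomorphism of $\R^N$. Polyhedra, compact semialgebraic sets and compact $C^2$ submanifolds with corners are tame.

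\begin{main}[Reconstruction of Tame Sets]\label{thm:B}
Let $X\subset\R^N$ be tame and let $\gamma>3$. There is $\beta_0>0$ such that the following hold for all $0<\eps\le\beta\le\beta_0$ and all $S\subset\R^N$.
\begin{enumerate}[(i)]
\item If $d_H(X,S)<\beta^\gamma\eps$, then $\Ri^\eps_\beta(S)\simeq X$.
\item If $X$ is connected and \eqref{eq:D} holds with $\xi=\beta^2$, then $d_H(X,S)<\frac12\xi\eps$ suffices.
\end{enumerate}
\end{main}

Part (i) assumes nothing about curvature, convexity radius or distortion. It holds for every ratio $\eps/\beta\le1$, including those for which the path metric jumps between different sheets of $X$. We also obtain an intrinsic statement.

\begin{main}[Latschev's Theorem without Curvature Bounds]\label{thm:C}
Assume one of the following.
\begin{enumerate}[(i)]
\item $X$ is a compact geodesic space, and $X,\xi,\beta$ satisfy the bounds of Theorem~\ref{thm:A}.
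\item $X$ is a connected tame set with its length metric, $\beta>0$ is small enough, and $\xi=\beta^2$.
\end{enumerate}
Then $\Ri_\beta(S)\simeq X$ for every metric space $S$ that is $(\xi\beta,\beta)$-Gromov--Hausdorff close to $X$. In (i), any constant that can replace $\xi_n$ is $O(n^{-1/2})$. In (ii), $\beta^2$ cannot be replaced by $\beta^\gamma$ for any $\gamma<2$.
\end{main}

Two quantitative questions remain open. We do not know the best order of $\xi_n$. The best exponent in Theorem~\ref{thm:B}(i) lies between $2$ and $3$ (Example~\ref{ex:cusp}), and we do not determine it. Also, our $\beta_0$ is not explicit.

\subsection{Background on Latschev's Theorem}
Hausmann \cite{Hau} showed that the Vietoris--Rips complexes of a closed Riemannian manifold have its homotopy type at small scales. Latschev \cite{Lat} extended this to Gromov--Hausdorff close spaces. Explicit constants were obtained by Majhi \cite{Maj} for manifolds, and in \cite{KMT} for curvature $\le\kappa$. Oudot and Waas \cite{OW} improved the constants and the range of scales, still under a curvature bound. Without noise, a Riemannian manifold is recovered up to its convexity radius; see M\'emoli and Wang \cite{MW}.

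\subsection{Related works}
Reconstruction by path metrics goes back to \cite{FKMW,MajG}. The most general result we know is due to Komendarczyk \cite{Kom}. It assumes that small finite sets have compatible centers within $\lambda<1$ times their diameter, and it covers curvature $\le\kappa$, metric graphs and snowflakes. The new geometric input of Theorem~\ref{thm:A} is that convexity of balls and finite dimension already force such a Jung inequality. From there the argument is parallel to \cite{KMT,Kom}. Theorems~\ref{thm:B} and~\ref{thm:C}(ii) cannot be reached in this way, since a horn has no centers for any $\lambda<1$ (Example~\ref{ex:horn}).

Deducing a Jung inequality from Helly's theorem is a classical idea; see \cite{CL} for $\mathrm{CAT}(0)$ spaces. Our combinatorial lemmas adapt the crushing of Hausmann and Latschev, the link criteria of Zaremsky \cite{Zar} and the local domination of Virk \cite{Vir}. The flows used for tame sets are related to Valette's Lipschitz conic structure \cite[Theorem 3.4.1]{Val}, but we need true contractions and construct them in the Appendix.

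\section{Preliminaries}\label{S:prelim}
\subsection{Length Spaces and Path Metrics}
Let $X$ be a compact geodesic space. A subset is \emph{convex} if any two of its points are joined by exactly one shortest path of $X$, and this path stays in the subset. By the Arzel\`a--Ascoli theorem the path then depends continuously on its ends, so non-empty convex sets are contractible. The \emph{convexity radius} $\rho(X)$ is the supremum of all $r$ such that every open ball of radius less than $r$ is convex. Closed balls of radius less than $\rho(X)$ are then convex too. For finite $\sigma$ we put $\rad\sigma=\min_{z\in X}\max_{v\in\sigma}d(z,v)$.

For $Y\subset\R^N$, let $d^L_Y$ be the induced length metric and $Y^\eps$ the open $\eps$--neighborhood. As in \cite{KMT}, a \emph{geodesic subspace} is a set $X\subset\R^N$ such that $(X,d^L_X)$ is a compact geodesic space. Its convexity radius, radii and diameters refer to $d^L_X$. Its \emph{large scale distortion} is
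\[
\delta^\eps_R(X)=\sup\bigl\{d^L_X(x,y)/d^L_{X^\eps}(x,y): x,y\in X,\ d^L_X(x,y)\ge R\bigr\}.
\]
An \emph{$\eps$--path} in $S\subset\R^N$ is a finite sequence in $S$ whose steps have Euclidean length less than $\eps$. The infimum of the lengths of $\eps$--paths between two points is their distance $d^\eps_S$, which may be infinite.

A \emph{correspondence} between two sets is a relation that projects onto both. Two metric spaces are \emph{$(\nu,R)$-Gromov--Hausdorff close} if, for some correspondence, corresponding distances differ by at most $2\nu$ whenever one of them is at most $R$. This follows from $d_{GH}<\nu$.

\subsection{Flag Complexes and Carriers}
The simplices of $\Ri_\beta(M)$ are the non-empty finite subsets of $M$ of diameter less than $\beta$, and $\Ri^\eps_\beta(S)=\Ri_\beta(S,d^\eps_S)$. The latter complex grows with both parameters, and $\Ri^\beta_\beta(S)$ is the Euclidean Vietoris--Rips complex. The closed star $\st_K\sigma$ of a simplex is contractible.

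We use the carrier lemma \cite[Lemma 10.1]{Bjo} in the following form. Assign to each simplex $\sigma$ of $K$ a contractible subspace $C(\sigma)$ of a fixed space, with $C(\tau)\subset C(\sigma)$ whenever $\sigma\subset\tau$. Then some map on $K$ sends each simplex $\sigma_0\subset\dots\subset\sigma_k$ of the barycentric subdivision into $C(\sigma_0)$, and any two such maps are homotopic. We say that these maps are \emph{carried by} $C$.

\section{Latschev's Theorem for Spaces with Convex Balls}
\subsection{Rigid Pairs}
Let $K_1\subset K_2$ be flag complexes with the same vertex set $X$. Write $x\sim_i y$ if $x$ and $y$ are equal or adjacent in $K_i$.

\begin{definition}
The \emph{lens} of a simplex $\sigma$ of $K_2$ is
\[
\Lambda(\sigma)=\{z\in X:z\sim_1v\text{ for all }v\in\sigma\}.
\]
The pair is \emph{rigid} if every lens spans a contractible subcomplex of $K_1$. When $K_1=\Ri_a(X)$, we write $\Lambda_a(\sigma)=\bigcap_{v\in\sigma}B(v,a)$.
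\end{definition}

\begin{lemma}[Sandwich]\label{lem:sandwich}
Let $(K_1,K_2)$ be rigid, and let $K$ be a flag complex with vertex set $S$. Suppose that some correspondence between $X$ and $S$ satisfies
\[
x\sim_1x'\ \Rightarrow\ \{s,s'\}\in K\ \Rightarrow\ x\sim_2x'
\]
for all its pairs $(x,s),(x',s')$. Then $K\simeq K_1$. If $K_1\subset K\subset K_2$, the inclusion of $K_1$ in $K$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
First let $K_1\subset K\subset K_2$. Take $g:K\to K_1$ carried by the subcomplexes spanned by the lenses. The subcomplex spanned by $\Lambda(\sigma)$ lies in $\st_K\sigma$, and in $\st_{K_1}\sigma$ if $\sigma\in K_1$. The identity is also carried by the stars. Hence $g$ is a homotopy inverse of the inclusion.

In general, pull all three complexes back to the correspondence. A pullback along a surjection of vertex sets preserves the homotopy type, since any section is an inverse up to contiguity. This applies to the lenses too, so we are in the first case.
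\end{proof}

\begin{lemma}[Sampling]\label{lem:sampling}
Let $X$ be a compact geodesic space and $0<\xi<\frac12$. Put $a=(1-2\xi)\beta$ and $b=(1+2\xi)\beta$, and suppose that $(\Ri_a(X),\Ri_b(X))$ is rigid.
\begin{enumerate}[(i)]
\item If $S$ is $(\xi\beta,\beta)$-Gromov--Hausdorff close to $X$, then $\Ri_\beta(S)\simeq\Ri_a(X)$.
\item If $X$ is a geodesic subspace, $\eps\le\beta$ satisfies \eqref{eq:D}, and $d_H(X,S)<\frac12\xi\eps$, then $\Ri^\eps_\beta(S)\simeq\Ri_a(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from Lemma~\ref{lem:sandwich}. For (ii) we follow \cite{KMT} and use the correspondence $\|x-s\|<\frac12\xi\eps$.

Suppose $L=d^L_X(x,x')<a$. Cut a shortest path into at most $1+L/((1-\xi)\eps)$ arcs of length at most $(1-\xi)\eps$. Replace the division points by corresponding points of $S$, beginning with $s$ and ending with $s'$. This gives an $\eps$--path of length at most $L/(1-\xi)+\xi\eps<\beta$.

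Conversely, an $\eps$--path from $s$ to $s'$ of length less than $\beta$ yields a polygon in $X^\eps$ from $x$ to $x'$ of length less than $(1+\xi)\beta$. By \eqref{eq:D}, either $d^L_X(x,x')<2\xi\beta$ or $d^L_X(x,x')<(1+2\xi)\beta$. So Lemma~\ref{lem:sandwich} applies.
\end{proof}

\subsection{Hausmann's Theorem}
For the rest of this section, $X$ is a compact geodesic space. The next lemma uses only the convexity of balls.

\begin{lemma}\label{lem:hausmann}
Let $0<a<\rho(X)$, and let $Y$ be $X$ or a non-empty convex subset of $X$. Then $\Ri_a(Y)\simeq Y$.
\end{lemma}
\begin{proof}
For a simplex $\sigma$ of $\Ri_a(Y)$, the set $Y\cap\Lambda_a(\sigma)$ is convex and contains $\sigma$. Let $g:\Ri_a(Y)\to Y$ be carried by these sets. For $0<t\le a/2$, a partition of unity subordinate to finitely many $t$--balls centered in $Y$ defines a map $s_t:Y\to\Ri_a(Y)$. The points $y$ and $gs_t(y)$ lie in a common ball of radius $a$. So shortest paths give $gs_t\simeq\mathrm{id}$. Thus $g$ is onto on homotopy groups, and $Y$ has the homotopy type of a CW complex.

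Let $K$ be a finite subcomplex. By compactness, $g|_K$ is carried by $\Lambda_{a-t}$ for some $t$. Then $s_tg|_K$ is carried by the stars, so it is homotopic to the inclusion. Hence $g$ is injective on homotopy groups, and Whitehead's theorem applies.
\end{proof}

\subsection{Jung's Theorem}
\begin{theorem}[Jung's Theorem for Convex Balls]\label{thm:jung}
Let $\dim X\le n$ with $n\ge1$. Every finite $\sigma\subset X$ with $\diam\sigma<\rho(X)$ satisfies
\[
\rad\sigma\le(1-2^{-n})\diam\sigma .
\]
\end{theorem}
\begin{proof}
Let $D=\diam\sigma$. The set $H=\bigcap_{v\in\sigma}\overline B(v,D)$ is compact and convex, and it contains $\sigma$. Put $A_v=H\cap\overline B(v,(1-2^{-n})D)$. We must show that these convex sets have a common point.

\noindent{\bf Any $n+1$ of them meet.} Given $v_0,\dots,v_n\in\sigma$, we construct $z_k\in H$ with
\[
d(z_k,v_i)\le(1-2^{-k})D\qquad(0\le i\le k).
\]
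Take $z_0=v_0$. To obtain $z_{k+1}$, move from $z_k$ along the shortest path to $v_{k+1}$ for a distance $2^{-k-1}D$, stopping at $v_{k+1}$ if it is reached. This path stays in $H$. The distances to $v_0,\dots,v_k$ grow by at most $2^{-k-1}D$. The distance to $v_{k+1}$ was at most $D$, and it becomes at most $(1-2^{-k-1})D$.

\noindent{\bf All of them meet.} Otherwise take a minimal subfamily with empty intersection. It has $k\ge n+2$ members, and its proper subfamilies have contractible intersections. By the Mayer--Vietoris sequence in \v Cech cohomology, its union $A$ has $\check H^{k-2}(A)\ne0$. But $H$ is contractible and has dimension at most $n$. So $\check H^{k-2}(A)\cong\check H^{k-1}(H,A)=0$, a contradiction.
\end{proof}

\begin{remark}
Suppose that each $d(x,\cdot)$ is convex along shortest paths in $B(x,\rho(X))$. Move instead by the fraction $1/(k+2)$ of the path to $v_{k+1}$. Then $d(z_k,v)\le\frac1{k+1}\sum_{i\le k}d(v_i,v)$ for all $v\in\sigma$. This gives $J=n/(n+1)$, so $\xi_n$ improves to $1/(4n+2)$.
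\end{remark}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:C}(i)}
By Theorem~\ref{thm:jung}, $J=1-2^{-n}$ is admissible, and it gives $\frac{1-J}{2(1+J)}=\xi_n$. So it suffices to treat a general $J$.

Put $a=(1-2\xi)\beta$ and $b=(1+2\xi)\beta$. The hypotheses say that $Jb\le a$ and $b<\rho(X)$. If $\diam\sigma<b$, then $\rad\sigma<a$, so $\Lambda_a(\sigma)$ is non-empty and convex. By Lemma~\ref{lem:hausmann}, the pair $(\Ri_a(X),\Ri_b(X))$ is rigid and $\Ri_a(X)\simeq X$. Now apply Lemma~\ref{lem:sampling}. \qed

\section{Euclidean Path Metrics on Tame Sets}
Throughout this section $X\subset\R^N$ is tame, and $G=\frac1{30}$.

\subsection{Convex Potentials}
\begin{proposition}\label{prop:potential}
Every $p\in X$ is the center of an open ball $\Omega\subset\R^N$ carrying a $C^1$ function $F$ such that:
\begin{enumerate}[(a)]
\item $F(p)=0$, $\nabla F(p)=0$, $\|\nabla F\|\le G$, and $F-\frac12\|\cdot\|^2$ is convex;
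\item for each $x\in X\cap\Omega$, the vector $\nabla F(x)$ is tangent to a $C^1$ submanifold that passes through $x$ and lies in $X$.
\end{enumerate}
\end{proposition}
\noindent The proof is in the Appendix. By compactness, all balls of some fixed radius centered in $X$ lie in such domains $\Omega$.

By (a), two solutions of $\dot x=-\nabla F(x)$ approach each other at least at the rate $e^{-t}$, and $p$ is a constant solution. So the forward flow is unique and preserves $\Omega$. By (b) and Nagumo's theorem \cite[Chapter 4]{AC}, it preserves $X\cap\Omega$. For $0<a\le1$, let $\Psi_a$ be the flow at time $\log(1/a)$. It replaces the homothety of ratio $a$. The following estimates are standard for convex gradient flows.

\begin{lemma}\label{lem:flow}
Let $x,y\in\Omega$ and $0<a\le b\le1$. Then $0\le F(\Psi_ax)\le a^2F(x)$. The flow line from $x$ to $\Psi_ax$ has length at most $(1-a)\|\nabla F(x)\|$. Moreover,
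\begin{equation}\label{eq:two}
\|\Psi_ax-\Psi_by\|^2\le ab\|x-y\|^2+2b(b-a)\bigl(F(y)-F(x)\bigr)+G^2(b-a)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $x_t$ be the flow line of $x$. The first claim follows from $\|\nabla F\|^2\ge2F$. Contraction gives $\|\dot x_t\|\le e^{-t}\|\nabla F(x)\|$. This proves the second claim, and also $F(x)-F(x_t)\le\frac12G^2(1-e^{-2t})$. By strong convexity, $q(t)=\|x_t-y\|^2$ satisfies
\[
q'+q\le2\bigl(F(y)-F(x_t)\bigr)\le2\bigl(F(y)-F(x)\bigr)+G^2(1-e^{-2t}).
\]
Integration gives \eqref{eq:two} for $b=1$. In general, use $\|\Psi_ax-\Psi_by\|\le b\|\Psi_{a/b}x-y\|$.
\end{proof}

In particular, $X$ is locally contractible. Also $d^L_X(x,p)\le\|\nabla F(x)\|$, so $d^L_X$ induces the Euclidean topology. Hence a connected tame set is a geodesic subspace.

\begin{lemma}[Small Scales]\label{lem:small}
Let $d\ge\|\cdot\|$ be a metric inducing the topology of $X$. Suppose that the inclusions $\Ri_{r'}(X,d)\subset\Ri_r(X,d)$ are homotopy equivalences for $0<r'<r\le r_0$. Then these complexes are homotopy equivalent to $X$.
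\end{lemma}
\begin{proof}
For small $r$ there is a retraction $X^r\to X$ \cite[Theorem A.7]{Hat}. Composing it with the linear map on simplices gives $g:\Ri_r(X,d)\to X$. Define $s:X\to\Ri_r(X,d)$ by a partition of unity subordinate to finitely many $d$--balls of radius $r/4$. Retracting straight segments shows that $gs\simeq\mathrm{id}$.

For small $r'\le r/4$, the map $g$ sends each simplex of $\Ri_{r'}(X,d)$ to within $d$--distance $r/4$ of each of its vertices. On $\Ri_{r'}(X,d)$, the map $sg$ is therefore linearly homotopic to the inclusion. Since the inclusion is a homotopy equivalence, $sg\simeq\mathrm{id}$.
\end{proof}

\subsection{A Criterion for Rigidity}
\begin{lemma}[Descent]\label{lem:descent}
Let $K_1\subset K_2$ be flag complexes on $X$. Let $\sigma$ be a simplex of $K_2$ with $A\coloneqq\sigma\cup\Lambda(\sigma)\subset\Omega$. Fix $h>0$ and $0<a<1$, and write $x^*=\Psi_ax$. Suppose that
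\begin{equation}\label{eq:dom}
x,y\in A,\quad x\sim_2y,\quad F(y)\le F(x)+h\qquad\Rightarrow\qquad x^*\sim_1y .
\end{equation}
Then $\Lambda(\sigma)$ spans a contractible subcomplex of $K_1$.
\end{lemma}
\begin{proof}
Let $v$ maximize $F$ on $\sigma$. Put $t_0=F(v)+h$, and let $\Gamma_t$ be the subcomplex spanned by $\Lambda(\sigma)\cap\{F\le t\}$. By \eqref{eq:dom}, $v^*$ lies in $\Gamma_{t_0}$, and $\Gamma_{t_0}$ is a cone with apex $v^*$.

Let $t\ge t_0$ and $t'=t+(1-a^2)h$. On the vertices of $\Gamma_{t'}$, put $\pi(x)=x^*$ if $F(x)>t$, and $\pi(x)=x$ otherwise. In the first case $x^*\in\Lambda(\sigma)$ by \eqref{eq:dom}, and $F(x^*)\le F(x)-(1-a^2)h\le t$. If $x\sim_1y$ in $\Gamma_{t'}$, then \eqref{eq:dom} gives $\pi(x)\sim_1y$. A second application gives $\pi(x)\sim_1\pi(y)$. Thus $\pi$ is a simplicial retraction onto $\Gamma_t$, contiguous to the identity. As $F$ is bounded, finitely many such steps finish the proof.
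\end{proof}

\subsection{Shortening of Paths}
To verify \eqref{eq:dom}, we move one end of a path down the flow and keep the other end fixed.

\begin{proposition}[Length Metric]\label{prop:length}
If $X$ is connected, then the pair formed by $\Ri_r(X,d^L_X)$ and $\Ri_{r+5r^3}(X,d^L_X)$ is rigid for all small $r$.
\end{proposition}
\begin{proof}
Put $b=r+5r^3$ and $\lambda=100r^2\le\frac12$. Given a simplex $\sigma$, choose $\Omega$ containing the ball of radius $4r$ about one of its vertices. We check \eqref{eq:dom} with $h=r^2/8$ and $x^*=\Psi_{\sqrt{1-\lambda}}\,x$. If $x=y$, the flow line has length at most $\lambda<r$.

Otherwise let $\omega:[0,L]\to X\cap\Omega$ be a unit speed path from $x$ to $y$ with $L<b$. Define $a(s)>0$ by $a(s)^2=1-\lambda(1-s/L)$. The path $\tilde\omega(s)=\Psi_{a(s)}\omega(s)$ joins $x^*$ to $y$ in $X$. By \eqref{eq:two} it is Lipschitz, and almost everywhere
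\[
\|\tilde\omega'\|^2\le a^2+\frac\lambda L(F\circ\omega)'+\frac{G^2\lambda^2}{L^2}.
\]
Integrate and apply the Cauchy--Schwarz inequality. Since $G^2\lambda\le r^2/8$, we get
\[
d^L_X(x^*,y)^2\le(1-\tfrac\lambda2)L^2+\lambda h+G^2\lambda^2<b^2-\tfrac14\lambda r^2=b^2-25r^4\le r^2.\qedhere
\]
\end{proof}

For an $\eps$--path, shortening the total length is not enough. A step that jumps between two sheets of $X$ may be impossible to subdivide, so every step must become shorter. The deformation above stretches steps along which $F$ increases. We avoid this by letting the flow time depend exponentially on $F$.

\begin{proposition}[Path Metric]\label{prop:path}
Let $\gamma>3$ and $\theta=10\beta^\gamma$. For all small $\beta$ and all $\eps>0$, the following pair is rigid:
\[
K_1=\Ri^{(1-\theta)\eps}_{(1-\theta)\beta}(X),\qquad K_2=\Ri^{(1+\theta)\eps}_{(1+\theta)\beta}(X).
\]
\end{proposition}
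\begin{proof}
Put $\mu=\beta^{(3+\gamma)/6}$. Then $\theta=o(\mu^3)$, and $\beta/\mu$ is a negative power of $\beta$. Given $\sigma$, choose $\Omega$ containing the ball of radius $4\beta$ about one of its vertices. We check \eqref{eq:dom} with $h=\mu^2$ and $x^*=\Psi_{1-\mu^2}x$.

Let $x=x_0,\dots,x_m=y$ be a $(1+\theta)\eps$--path in $X$ of length $L<(1+\theta)\beta$, with no steps of length zero. It lies in $\Omega$. If $L<\beta/2$, apply $\Psi_{1-\mu^2}$ to all its points and return to $y$ along the flow line in short steps. This gives a $(1-\theta)\eps$--path of length at most $\beta/2+\mu^2$, as required. So assume $L\ge\beta/2$.

\noindent{\bf Flow times.} Let $s_i$ be the length of the path up to $x_i$, and put
\[
g_i=F(x_i)-F(x_0)-\mu s_i .
\]
Let $u_i$ be the point of the interval $[8\theta,\mu^2]$ nearest to $\mu^2\exp(g_i/(8\mu^2))$. Then $u_0=\mu^2$. Since $g_m\le\mu^2-\mu\beta/2$, we have $u_m=8\theta$ once $\beta$ is small. Put $x_i'=\Psi_{1-u_i}x_i$.

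\noindent{\bf One step.} Let $\{j,k\}=\{i,i+1\}$, named so that $g_j\ge g_k$. Write
\[
u=u_j,\quad D=u_j-u_k\ge0,\quad w=g_j-g_k,\quad \ell=\|x_j-x_k\|,\quad \ell'=\|x'_j-x'_k\|.
\]
The definitions give
\[
F(x_k)-F(x_j)\le\mu\ell-w,\qquad D\le\frac{uw}{8\mu^2}\le\frac w8 .
\]
Apply \eqref{eq:two} with $a=1-u_j$ and $b=1-u_k\in[\frac34,1]$. Then
\[
\ell'^2\le(1-u)\ell^2+2\mu D\ell-\tfrac32Dw+G^2D^2\le(1-u)\ell^2+2\mu D\ell-\frac{8\mu^2D^2}{u}.
\]
Since $\frac12u\ell^2+8\mu^2D^2/u\ge4\mu D\ell$, it follows that $\ell'^2\le\ell^2-\frac12u\ell^2-2\mu D\ell$. Hence
\[
\ell'\le(1-\tfrac u4)\ell-\mu D\le(1-2\theta)\ell-\mu|u_i-u_{i+1}| .
\]

\noindent{\bf The whole path.} The points $x'_i$ therefore form a $(1-\theta)\eps$--path. It starts at $x^*$ and has length at most $L-\mu(\mu^2-8\theta)$. Join $x'_m$ to $y$ in short steps along the flow line, which has length at most $8\theta$. Because $\theta=o(\mu^3)$, the total length is less than $(1-\theta)\beta$ for small $\beta$.
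\end{proof}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:C}(ii)}
By Proposition~\ref{prop:length} and Lemma~\ref{lem:sandwich}, the inclusions among the complexes $\Ri_r(X,d^L_X)$ are homotopy equivalences for small $r$. By Lemma~\ref{lem:small}, these complexes are homotopy equivalent to $X$. For $a=\beta-2\beta^3$ and small $\beta$, we have $\beta+2\beta^3\le a+5a^3$. So Lemma~\ref{lem:sampling} with $\xi=\beta^2$ proves Theorems~\ref{thm:B}(ii) and~\ref{thm:C}(ii).

We turn to Theorem~\ref{thm:B}(i). By Proposition~\ref{prop:path} and Lemma~\ref{lem:sandwich}, each point of the triangle $0<\eps\le\beta\le\beta_0$ has a neighborhood in which all inclusions among the complexes $\Ri^\eps_\beta(X)$ are homotopy equivalences. Covering a segment by finitely many such neighborhoods, we see that the same holds throughout the triangle. Lemma~\ref{lem:small} applies on the diagonal, so $\Ri^\eps_\beta(X)\simeq\Ri^\beta_\beta(X)\simeq X$. In particular, the complex $K_1$ of Proposition~\ref{prop:path} is homotopy equivalent to $X$.

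Now use the correspondence $\|x-s\|<\beta^\gamma\eps$ between $X$ and $S$. Consider an $\eps'$--path of length less than $\beta$, where $\eps'\ge\eps/2$. After deleting points, any two consecutive steps have total length at least $\eps'$. The path then has at most $5\beta/\eps$ steps. Passing to corresponding points changes each step by less than $2\beta^\gamma\eps<\theta\eps$, and the length by less than $\theta\beta$. Therefore
\[
x\sim_1x'\ \Rightarrow\ d^\eps_S(s,s')<\beta\ \Rightarrow\ x\sim_2x'.
\]
Lemma~\ref{lem:sandwich} gives $\Ri^\eps_\beta(S)\simeq K_1\simeq X$. \qed

\section{More on the Sampling Conditions}
The two optimality claims in Theorem~\ref{thm:C} come from one obstruction.

\begin{lemma}[Empty Lens]\label{lem:empty}
Let $X$ be a compact metric space and $a,\nu>0$. Suppose that a finite set $\sigma\subset X$ has $\diam\sigma<a+\nu$ and $\Lambda_a(\sigma)=\emptyset$. Then some finite metric space $S$ has $d_{GH}(X,S)<2\nu$ and $\Ri_{a+2\nu}(S)\not\simeq X$.
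\end{lemma}
\begin{proof}
Let $S_0$ be a finite $\nu/2$--net of $X$. For $\tau\subset\sigma$, let $S_\tau$ be the disjoint union of $S_0$ and $\tau$. Increase the distance between distinct points of $S_\tau$ by $\nu$ if both lie in $\tau$, and by $2\nu$ otherwise. This is a metric, and $d_{GH}(X,S_\tau)<2\nu$. Put $\Gamma(\tau)=\Ri_a(S_0\cap\Lambda_a(\tau))$. Counting simplices gives
\[
\chi\bigl(\Ri_{a+2\nu}(S_\tau)\bigr)=\chi\bigl(\Ri_a(S_0)\bigr)+\sum_{\emptyset\ne\tau'\subset\tau}(-1)^{|\tau'|-1}\bigl(1-\chi(\Gamma(\tau'))\bigr).
\]
If the left side did not depend on $\tau$, induction would give $\chi(\Gamma(\sigma))=1$. But $\Gamma(\sigma)$ is empty.
\end{proof}

\begin{example}[Spherical orthant]
Let $X$ consist of the unit vectors of $\R^{n+1}$ with non-negative coordinates, with the spherical metric. Its diameter is $\pi/2$, and all its balls are convex, so $\rho(X)=\infty$. Let $\sigma$ be the standard basis and $a=\arccos(1/\sqrt{n+1})$. Then $\Lambda_a(\sigma)=\emptyset$. Lemma~\ref{lem:empty} applies with $\nu=2(\frac\pi2-a)=O(n^{-1/2})$. This proves the claim about $\xi_n$ in Theorem~\ref{thm:C}.
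\end{example}

\begin{example}[Horn]\label{ex:horn}
For an integer $k\ge2$, let $X=\{x^2+y^2=z^{2k},\ 0\le z\le1\}$ with its length metric. Let $\sigma$ consist of three equally spaced points on the circle at a small height $z$. Put $R=z^k$, $m=kz^{k-1}$ and $\alpha=2\pi/3$. Then $\diam\sigma\le\alpha R$.

Any point of $X$ is the tip or is at angle at least $\alpha$ from some $v\in\sigma$. Consider a path from $v$ to that point, and let $t$ be the greatest depth it reaches below $v$, measured along meridians. If $t<R/m$, the path stays on circles of radius at least $R-mt$. Its length is then at least
\[
\sqrt{t^2+\alpha^2(R-mt)^2}\ge\frac{\alpha R}{\sqrt{1+\alpha^2m^2}}\eqqcolon a .
\]
If $t\ge R/m$, its length is at least $R/m\ge a$. So $\Lambda_a(\sigma)=\emptyset$. Lemma~\ref{lem:empty} applies with $\nu=2(\alpha R-a)=O(a^{3-2/k})$. As $k$ is arbitrary, the exponent in Theorem~\ref{thm:C}(ii) is optimal. Note also that $\rad\sigma/\diam\sigma\to1$ as $z\to0$.
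\end{example}

\begin{example}[Cusp]\label{ex:cusp}
Let $X=\{(t,\pm t^k):0\le t\le1\}$ with $k\ge2$. For small $t$, put $m=kt^{k-1}$ and define $\eps$ by $t^k=(\frac12+m^2)\eps$. Form $S$ by adding the two points $(t,\pm\frac12(1-m^2)\eps)$ to $X$. Then $d_H(X,S)=O(\eps^{3-2/k})$.

Each new point is at distance $\eps(1+m^2/2)/\sqrt{1+m^2}\ge\eps$ from the line tangent to the opposite branch at $t$. By convexity, it is at least that far from the branch itself. So the edge joining the new points lies in no triangle of $\Ri^\eps_\eps(S)$, while it does lie in a cycle. Thus $H_1\ne0$, and Theorem~\ref{thm:B}(i) fails for $\gamma<2$.
\end{example}

\appendix
\section{Additional Proofs}
We prove Proposition~\ref{prop:potential}. The statement is local, so we may assume that $X$ is the $C^2$ image of a compact subanalytic set and that $\diam X\le1$. Logarithms are to base $2$. The constants $C$ and $c$ depend only on $X$ and $p$.

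\subsection{Tools}
We use two extension theorems.
\begin{itemize}
\item \emph{Fefferman--Shvartsman} \cite{FS}. Assign a non-empty compact convex subset of $\R^N$ to each point of a metric space. If every set of at most $2^N$ points admits an $L$--Lipschitz selection, then the whole space admits a $C_NL$--Lipschitz selection.
\item \emph{Whitney} \cite[Chapter VI]{Ste}. Let $n$ be a Lipschitz vector field on a compact set $W$ with $|\langle n(z),z'-z\rangle|\le C\|z'-z\|^2$ for $z,z'\in W$. Then some $C^{1,1}$ function on $\R^N$ vanishes on $W$ and has gradient $n$ there.
\end{itemize}

\begin{lemma}\label{lem:strat}
There are compact sets $Z^0\subset\dots\subset Z^{N-1}\eqqcolon Z\subset X$ with $p\in Z^0$, such that $Z^0$ is finite, $X\setminus Z$ is open in $\R^N$, and each $Z^j\setminus Z^{j-1}$ is empty or a $j$--dimensional $C^1$ submanifold. Write $T_z$ for the tangent space at $z$ of the stratum containing $z$, and call a field $v$ \emph{tangent} if $v(z)\in T_z$. The sets can be chosen with the following properties.
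\begin{enumerate}[(T1)]
\item If $j\ge1$ and $W$ is compact with $Z^{j-1}\subset W\subset Z^j$, then every $L$--Lipschitz tangent field on $W$ extends to a $CL$--Lipschitz tangent field on $Z$.
\item For some $M\ge1$, each set $Z^j\cap B(y,R/M)$ meets at most $M$ components of $Z^j\cap B(y,R)$.
\item For distinct $x_1,\dots,x_k\in Z$ with $k\le2^N+1$, there are $v_i\in T_{x_i}$ with $\|v_i\|\le C$ and
\[
\Bigl\|v_i-v_l-(x_i-x_l)\log\frac1{\|x_i-x_l\|}\Bigr\|\le C\|x_i-x_l\|\qquad(i\ne l).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A $C^2$ diffeomorphism is bi-Lipschitz and has Lipschitz derivative on bounded sets. Pushing fields forward by it preserves the three properties, up to constants. For (T1), note that tangent fields vanish at $p$, so an $L$--Lipschitz one is $O(L)$. We may thus assume that $X$ is subanalytic.

By Parusi\'nski's theorem \cite{Par2}, $X$ has a subanalytic Lipschitz stratification in the sense of Mostowski, compatible with $\{p\}$. Such stratifications have the extension property for Lipschitz tangent fields \cite{Par1,Par2}. Applied one skeleton at a time, this property is (T1). Property (T2) follows from Gabrielov's uniform bound on the number of components in a bounded subanalytic family \cite{BM}.

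We prove (T3) for the tuples in a subanalytic subset $A$ of a product of strata, by induction on $\dim A$. By uniformization and resolution \cite[Theorem 0.1 and \S4]{BM}, $\overline A$ is the image of a compact analytic manifold of the same dimension under an analytic map $\psi=(\psi_1,\dots,\psi_k)$. Moreover, in suitable local coordinates $y$, each $\|\psi_i-\psi_l\|^2$ is identically zero or a monomial times a unit. In the latter case the monomial is a square $y^{2\alpha}$, and $y^\alpha$ divides each component of $\psi_i-\psi_l$. So $\psi_i-\psi_l=y^\alpha f(y)$ with $f$ analytic and nowhere zero.

Fix finitely many relatively compact charts covering the manifold. In each, use the bounded field $\partial=\sum_ay_a\log(1/|y_a|)\,\partial/\partial y_a$, whose $a$-th term is $0$ where $y_a=0$. Where $y^\alpha\ne0$,
\[
\partial(y^\alpha f)=\log(1/|y^\alpha|)\,y^\alpha f+y^\alpha\,\partial f,\qquad |y^\alpha|\asymp\|\psi_i-\psi_l\|.
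\]
So $v_i=\partial\psi_i$ satisfies the required estimates. At interior points of $\psi^{-1}(A)$ these vectors are tangent. The points of $A$ not obtained in this way lie in a subanalytic set of smaller dimension.
\end{proof}

Let $P_z$ be the orthogonal projection onto $T_z$. Put $d_j=\dist(\cdot,Z^j)$ for $0\le j<N$, and also $d_N=0$ and $d_{-1}=\infty$.

\subsection{Sheets}
Let $y\in Z^j\setminus Z^{j-1}$ with $j\ge1$, and put $D=d_{j-1}(y)$. Apply (T1) to $Z^{j-1}\cup\{y\}$, once for each column of $P_y$. This gives a matrix field $U_y$ on $Z$ with
\[
U_y(z)\R^N\subset T_z,\qquad U_y(y)=P_y,\qquad\Lip U_y\le C/D .
\]
For $z\in Z^j\setminus Z^{j-1}$, the spaces $T_z$ and $T_y$ have the same dimension. Hence
\begin{equation}\label{eq:P}
\|P_z-P_y\|\le C\|z-y\|/D .
\end{equation}
Put $R_y=c_0D$, with a constant $c_0\le\frac1{100}$ so small that the tangent spaces of $Z^j\cap B(y,10R_y)$ have slope at most $1$ over $T_y$. This set is a closed submanifold of the ball, so segments in $y+T_y$ can be lifted to it. Consequently, each point of $Z^j\cap B(y,R_y)$ lies on a unique graph
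\[
\{y+v+h(v):v\in T_y,\ \|v\|\le R_y\}\subset Z^j\cap B(y,4R_y),
\]
where $h$ is a $1$--Lipschitz $C^1$ map into $T_y^\perp$. These graphs are disjoint and cut $Z^j\cap B(y,R_y)$ into relatively open sets. By (T2), at most $M$ of them meet $B(y,R_y/M)$. We call these the \emph{sheets at $y$}. For $y\in Z^0$, the sheets are the points of $Z^0$, and $D=\infty$.

\subsection{A Convex Function}
Let $r$ range over $1,\frac12,\frac14,\dots$. The \emph{level} of $(x,r)$ is the index $j\in\{0,\dots,N\}$ with $d_j(x)\le r<d_{j-1}(x)$. For this $j$, put $g_r(x)=\frac12d_j(x)^2$. If $j<N$, let $\Pi(x,r)=P_y$, where $y$ is a nearest point of $Z^j$ to $x$, chosen depending only on $x$ and $j$. If $j=N$, let $\Pi(x,r)=I$.

Let $\varphi_r$ be the convolution of $g_r$ with a standard mollifier supported in $B(0,r/2)$. Then $\|\nabla^k\varphi_r\|\le Cr^{2-k}$ for $k\le3$. So $F_0=\sum_r\varphi_r$ is $C^1$. We claim that
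\begin{equation}\label{eq:hess}
\sum_r\|\nabla^2\varphi_r(x)-I+\Pi(x,r)\|\le C\qquad\text{for all }x\in\R^N.
\end{equation}

Call $r$ \emph{good} for $x$ if $4d_j(x)\le r\le c\,d_{j-1}(x)$, where $j$ is the level and $c$ is a small constant. At most $C$ scales are not good, and each contributes at most $C$. For good $r$, we have $g_r=\frac12d_j^2$ on $B(x,r/2)$. If $j=N$, the term vanishes.

Let $j<N$, and note that $D\ge d_{j-1}(x)/2$. Let $s_i=\|h_i(0)\|$ be the heights of the sheets at $y$. For $z\in B(x,r/2)$, a nearest point of $Z^j$ lies in $B(y,2r)$, hence on a sheet with $s_i<4r$. By \eqref{eq:P}, that point is within $s_i+Cr^2/D$ of $y+T_y$. Likewise, the sheet through $y$ stays within $Cr^2/D$ of $y+T_y$ over $\{\|v\|\le r\}$. Therefore
\[
|d_j(z)-\dist(z,y+T_y)|\le Cr^2/D+\sum_{s_i<4r}s_i .
\]
The function $\frac12\dist(\cdot,y+T_y)^2$ is quadratic, with Hessian $I-P_y$. So the term in \eqref{eq:hess} is at most $C\bigl(r/D+\sum_{s_i<4r}s_i/r\bigr)$. The sum of these bounds over the good scales of level $j$ is bounded. This proves the claim.

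For $x\in B(p,\varrho)$ and $r\ge\varrho$, the level is $0$ and $\Pi(x,r)=0$. Also $I-\Pi\ge0$ always. Applying \eqref{eq:hess} to the partial sums of $F_0$ shows that
\begin{equation}\label{eq:conv}
F_0-\tfrac12\bigl(\log(1/\varrho)-C\bigr)\|\cdot\|^2\quad\text{is convex on }B(p,\varrho).
\end{equation}

\subsection{A Lipschitz Correction}
We show that $\nabla F_0+e$ is tangent for some Lipschitz field $e$ on $Z$.

For $x\in Z$, put $U_{x,r}=U_y$ if $r$ is good and has level $j\ge1$, with $y$ as above. Otherwise put $U_{x,r}=0$. By \eqref{eq:hess} and the bound on $\Lip U_y$, the numbers
\[
E(x,r)=\|U_{x,r}(x)+\nabla^2\varphi_r(x)-I\|+r\Lip U_{x,r}
\]
satisfy $\sum_rE(x,r)\le C$.

Take distinct points $x_1=p,x_2,\dots,x_k\in Z$ with $k\le2^N+1$. For each $r$, join the points at distance at most $r$, and choose a representative of each component. Let $o=o(i,r)$ be the representative for $x_i$, and put
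\[
b_i=\sum_rU_{o,r}(x_i)(x_i-o)\in T_{x_i},\qquad w_{i,r}=U_{o,r}(x_i)(x_i-o)+\nabla\varphi_r(x_i).
\]
Since $\|x_i-o\|\le kr$, we have $\|w_{i,r}\|\le Cr$.

Let $s=\|x_i-x_l\|>0$. For $r\ge s$, the two points share a representative $o$. Let $m_r$ be the sum of those mutual distances of the $k$ points that are at most $r$. The component of $o$ has diameter at most $m_r$. Expanding at $o$ gives
\[
\|w_{i,r}-w_{l,r}-(x_i-x_l)\|\le Cs\bigl(E(o,r)+m_r/r\bigr).
\]
Here $\sum_rm_r/r\le2k^2$, and $\sum_rE(o(i,r),r)\le kC$. There are $\log(1/s)+O(1)$ scales $r\ge s$, and the scales $r<s$ contribute $O(s)$. Summing over $r$, we obtain
\[
\bigl(b_i+\nabla F_0(x_i)\bigr)-\bigl(b_l+\nabla F_0(x_l)\bigr)=(x_i-x_l)\log(1/s)+O(s).
\]
With $v_i$ from (T3), the vectors $v_i-b_i-\nabla F_0(x_i)$ therefore form a $C$--Lipschitz selection of $x\mapsto T_x-\nabla F_0(x)$. Its value at $p$ is $-\nabla F_0(p)$, so it lies in a fixed closed ball. Intersect the affine spaces with that ball. The Fefferman--Shvartsman theorem then provides $e$.

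\subsection{A Gradient Correction}
It remains to find $H\in C^{1,1}(\R^N)$ such that $e-\nabla H$ is tangent on $Z$.

Fix $j\ge1$. By Vitali's lemma, we can cover $Z^j\setminus Z^{j-1}$ by balls $B(y,R_y/M)$ such that the balls $B(y,R_y/(5M))$ are disjoint. If two of the balls $B(y,10R_y)$ meet, their radii are comparable. So each of them meets boundedly many others, and the centers split into finitely many classes in each of which these large balls are disjoint.

Taking at most one sheet at each center of a class, we cover $Z^j\setminus Z^{j-1}$ by finitely many sets $Y$. Each $Y\cup Z^{j-1}$ is compact, and
\begin{equation}\label{eq:Y}
\|(I-P_z)(z'-z)\|\le C\|z'-z\|^2/d_{j-1}(z)\qquad(z,z'\in Y).
\end{equation}
For two points of one sheet, this follows from \eqref{eq:P}. For points of different sheets, it holds because $\|z'-z\|\ge c\,d_{j-1}(z)$.

We start from $W=Z^0$ and add the sets $Y$ one at a time, in order of increasing $j$. On the finite set $Z^0$, a suitable $H$ exists. Suppose that $e-\nabla H$ is tangent on $W$, where $Z^{j-1}\subset W\subset Z^j$. By (T1), it extends from $W$ to a Lipschitz tangent field $u$ on $Z$. The field $e'=e-\nabla H-u$ is Lipschitz and vanishes on $W$. Hence
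\[
\|e'(z)\|\le C\dist(z,W)\le C\,d_{j-1}(z).
\]
Put $n(z)=(I-P_z)e'(z)$ on $W\cup Y$. Then $n$ is Lipschitz, and $|\langle n(z),z'-z\rangle|\le C\|z'-z\|^2$. For pairs in $Y$, these two facts follow from \eqref{eq:P} and \eqref{eq:Y}. For pairs with a point in $W$, they follow from the first bound on $e'$. By Whitney's theorem, $n=\nabla H'$ on $W\cup Y$ for some $H'\in C^{1,1}(\R^N)$. On that set,
\[
e(z)-\nabla(H+H')(z)=u(z)+P_ze'(z)\in T_z .
\]
This completes the induction.

Finally, put $F=F_0+H-F_0(p)-H(p)$. The gradient $\nabla F=(\nabla F_0+e)-(e-\nabla H)$ is tangent on $Z$, and so it vanishes at $p$. At points of the open set $X\setminus Z$, condition (b) is automatic. By \eqref{eq:conv} and the continuity of $\nabla F$, condition (a) holds on a small ball about $p$. \qed

\end{document}
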